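\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Db}{\overline D}

\begin{document}

\title{The number of outer holes of the planar Wiener sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hole of the planar Wiener sausage is outer if it lies in the unbounded component of the complement of the Brownian path. We prove that the expected number of outer holes of the sausage of radius $\varepsilon$ is comparable to $\varepsilon^{-4/3}$, which answers a question of Guillaume. For the upper bound, the semiconcavity of the squared distance controls the number of holes on average over the radius, and we pass to a fixed radius by erasing an interval of time from the path. For the lower bound, we attach a pocket to two Brownian paths that do not disconnect.
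\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sausages, holes, and the Brownian frontier}
Let $K\subset\C$ be compact, let $d_K$ be the distance to $K$, and let $\Omega(K)$ be the unbounded component of $\C\setminus K$. A \emph{hole} of radius $r$ is a bounded component of $\{d_K>r\}$, and its \emph{depth} is the maximum of $d_K$ on it. A hole is \emph{outer} if it is contained in $\Omega(K)$. Such a hole is a fjord whose entrance has been closed by thickening $K$. We denote by $O(K,r)$ the number of outer holes of radius $r$.

Let $B$ be a planar Brownian motion, $K_t=B[0,t]$ and $O(\varepsilon)=O(K_1,\varepsilon)$. The set $\{d_{K_1}\le\varepsilon\}$ is the \emph{Wiener sausage}. The small components of $\C\setminus K_1$ were counted by Mountford \cite{M} and Le Gall \cite{LG}, and the total number of holes of the sausage was studied by Honzl \cite{H}. Outer holes lie along the frontier $\partial\Omega(K_1)$, whose dimension is $4/3$ by the work of Lawler \cite{L} and Lawler-Schramm-Werner \cite{LSW1}.

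Guillaume recently proved that, for $0<a\le1$, the expected number of outer holes of depth larger than $(1+a)\varepsilon$ is at most $Ca^{-2}\varepsilon^{-4/3}$ \cite[(6.1)]{G}. That estimate degenerates for the holes which are about to disappear. He asks for the order of $\E\,O(\varepsilon)$, and points out that he has no lower bound by a power of $1/\varepsilon$ \cite[Remark 6.3]{G}.

\subsection{Main result}
We determine this order.

\begin{theorem}\label{t:main}
There are constants $c,C>0$ such that, for every small enough $\varepsilon>0$,
\[ c\,\varepsilon^{-4/3}\le \E\,O(\varepsilon)\le C\,\varepsilon^{-4/3}. \]
Moreover, for every $A\ge1$ there is $c_A>0$ such that, for small $\varepsilon$ and with probability at least $c_A$, there are at least $c_A\varepsilon^{-4/3}$ outer holes of depth larger than $A\varepsilon$.
\end{theorem}

The difficulty in the upper bound is that a disc of radius $\varepsilon$ can contain arbitrarily many holes. Covering the frontier by such discs is therefore not enough. The proof has three steps.

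The \emph{first step} is deterministic: the number of holes in such a disc is bounded once it is averaged over the radius.

The \emph{second step} removes the average. Brownian scaling changes the radius, but it also changes the duration of the path. We erase an interval of time which has no influence on the holes under consideration, and let the resulting gap absorb the change of duration. Usually a long interval is available. When it is not, we use a short one during which the path is enclosed in a small loop.

The \emph{third step} is the lower bound. We show that two paths which do not disconnect leave, with comparable probability, enough room to draw an almost closed circle near their starting point. This step follows the separation and second moment methods of \cite{L,LSW2}.

\subsection{General compact sets}
The first step does not involve Brownian motion. Let us say that $K$ \emph{surrounds} a set $E$ if $E\cap\Omega(K)=\emptyset$. We write $D(z,r)$ and $\Db(z,r)$ for open and closed discs, $|\cdot|$ for the area, and
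\[ Z(K,r):=\{z\in\C:\ \Db(z,r)\text{ meets $K$ and is not surrounded by }K\}. \]

\begin{theorem}\label{t:det}
For every nonempty compact set $K\subset\C$ and every $\varepsilon>0$,
\[ \int_0^{\varepsilon}O(K,r)\,2r\,dr\le\frac{27}{\pi}\,|Z(K,5\varepsilon)|. \]
\end{theorem}

Theorem \ref{t:main} shows that the variables $\varepsilon^{4/3}O(\varepsilon)$ are tight and do not tend to $0$. We do not prove that they converge.

\begin{question}
Does $\varepsilon^{4/3}O(\varepsilon)$ converge to a constant multiple of the $4/3$-dimensional Minkowski content of the frontier?
\end{question}

\subsection{Organization of the article}
Section \ref{s:prel} gathers the estimates on disconnection that we need. The three steps occupy Sections \ref{s:avg}, \ref{s:upper} and \ref{s:lower}. The letters $c,C$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{s:prel}

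We constantly use the following monotonicity: if $K$ does not surround $E$, then no compact subset of $K$ surrounds a set containing $E$.

\subsection{Loops}

\begin{lemma}\label{l:loop}
There are $p,\kappa>0$ with the following properties.
\begin{enumerate}
\item A Brownian motion started on $\partial D(0,r)$ surrounds $\Db(0,r)$ before reaching $\partial D(0,2r)$ with probability at least $p$.
\item With probability at least $p$, the set $B[1,2]$ has diameter at most $1$ and $B((0,1/2))$ lies in a bounded component of its complement.
\item A Brownian motion started in $\Db(0,r)$ and run for time $u$ fails to surround $\Db(0,r)$ with probability at most $C(r/\sqrt u)^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two events contain a uniform neighborhood of a polygonal path which crosses itself, and such a neighborhood has positive Wiener measure. This classical argument is written out in \cite[Section 7]{DDK}. For (3), assume $r<\sqrt u$ and put $R=(r\sqrt u)^{1/2}$. The path stays in $D(0,R)$ up to time $u$ with probability at most $R^2/u$. By (1), it leaves $D(0,R)$ without having surrounded $\Db(0,r)$ with probability at most $(1-p)^{\lfloor\log_2(R/r)\rfloor}$.
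\end{proof}

Letting $r\to0$ in (3), we see that almost surely, for every $u>0$, the set $B[0,u]$ surrounds a disc centered at $B_0$.

\subsection{The disconnection exponent}
The only deep result that we use is the following. The estimate up to constants is in \cite{L,LSW2}, and the value of the exponent is in \cite{LSW1}.

\begin{theorem}[Lawler, Lawler-Schramm-Werner]\label{t:LSW}
Let two independent Brownian motions start at independent uniform points of the unit circle, and stop them on $\partial D(0,R)$, where $R\ge2$. The probability that their union does not surround $\Db(0,1)$ lies between $cR^{-2/3}$ and $CR^{-2/3}$.
\end{theorem}

The harmonic measure of $\partial D(0,2r)$ seen from a point of $\Db(0,r)$ is at most three times the uniform one. So, for any starting points in $\Db(0,r)$ and any $R>0$, two independent paths stopped on leaving $D(0,R)$ satisfy
\begin{equation}\label{e:arm}
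\Prob\big(\Db(0,r)\text{ is not surrounded}\big)\le C(r/R)^{2/3}.
\end{equation}
We need a version of this bound at a fixed time.

\begin{lemma}\label{l:time}
Run two independent Brownian motions from points of $\Db(0,r)$ for time $u\ge r^2$. Let $M$ be their maximal modulus, and $E$ the event that their union does not surround $\Db(0,r)$. Then
\[ \E\big[(1+M/\sqrt u)\,;E\big]\le C(r/\sqrt u)^{2/3}. \]
In particular $\Prob(E)\le C(r/\sqrt u)^{2/3}$, and this last bound holds for every $u>0$.
\end{lemma}

\begin{proof}
We can assume $u=1$. For $k\ge0$, let $T^i_k$ be the first time the $i$-th path has modulus at least $2^{-k}$. Call $k$ \emph{slow} if $T^i_k-T^i_{k+1}\ge2^{-k-1}$ for some $i$. Given the paths up to the times $T^i_{k+1}$, this has probability at most $C\exp(-c2^k)$. Hence there is almost surely a least $\ell\ge0$ such that no $k\ge\ell$ is slow, and then $T^1_\ell,T^2_\ell\le1$.

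On $E\cap\{\ell=j\}$, the paths stopped at the times $T^i_j$ do not surround $\Db(0,r)$, and $j-1$ is slow if $j\ge1$. Moreover $M\le1+M'$, where $M'$ is the largest displacement during one unit of time after these stopping times. By \eqref{e:arm}, the strong Markov property and the Cauchy-Schwarz inequality, this event contributes at most $C(2^jr)^{2/3}\exp(-c2^j)$. We sum over $j$.
\end{proof}

\subsection{Area of a neighborhood of the frontier}

\begin{lemma}\label{l:area}
For $0\le t\le1$ and $0<r\le5$, we have $\E|Z(K_t,r)|\le Cr^{2/3}$.
\end{lemma}

\begin{proof}
If $t\le2r^2$, the expected area is at most $Cr^2$. Otherwise, cut $[0,t]$ into $n=\lceil t/r^2\rceil$ equal intervals $J_1,\dots,J_n$. Let $\Delta_i$ be the closed disc of radius $r_i=2r+\operatorname{diam}B(J_i)$ centered at the initial point of $B(J_i)$. If $z\in Z(K_t,r)$, then $\Db(z,r)$ is contained in some $\Delta_i$, which is therefore not surrounded.

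Given the increments on $J_i$, the reversed past and the future, seen from the center of $\Delta_i$, are independent Brownian motions started in that disc. Both last at least $\min(i-1,n-i)\,r^2/2$. Since $\E\,r_i^{8/3}\le Cr^{8/3}$, Lemma \ref{l:time} gives
\[ \E|Z(K_t,r)|\le Cr^2+Cr^2\sum_{i=2}^{n-1}\min(i-1,n-i)^{-1/3}\le Cr^2n^{2/3}\le Cr^{2/3}. \qedhere\]
\end{proof}

\section{Counting holes on average over the radius}\label{s:avg}

The next proposition rests on two classical facts: the squared distance is semiconcave (see Fu \cite{F} for its use in the study of parallel sets), and second derivatives control the mean number of components of level sets (Kronrod \cite{K}).

\begin{proposition}\label{p:coarea}
Let $F\subset\C$ be a closed set containing the complement of a disc of radius $R$. Let $n(s)$ be the number of components of $\{d_F^2>s\}$. Then $\int_0^\infty n(s)\,ds\le3R^2$.
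\end{proposition}

\begin{proof}
Let $f=d_F^2$. The function $f(x)-|x|^2$ is an infimum of affine functions, so it is concave. Let $f_\eta$ be the convolution of $f$ with a smooth probability density supported in $D(0,\eta)$. Its Hessian satisfies $\nabla^2f_\eta\le2\,\mathrm{Id}$, hence, in operator norm,
\[ \|\nabla^2f_\eta\|\le2+\operatorname{tr}(2\,\mathrm{Id}-\nabla^2f_\eta)=6-\Delta f_\eta . \]
Since $f_\eta$ is supported in a disc of radius $R+\eta$, we get $\int\|\nabla^2f_\eta\|\le6\pi(R+\eta)^2$.

Let $n_\eta(s)$ be the number of components of $\{f_\eta>s\}$. If $s>0$ is a regular value, each component has its own exterior boundary curve, whose total absolute curvature is at least $2\pi$. The curvature of a level curve is bounded by $\|\nabla^2f_\eta\|/|\nabla f_\eta|$. Sard's theorem and the coarea formula give
\[ 2\pi\int_0^\infty n_\eta(s)\,ds\le\int\|\nabla^2f_\eta\|\le6\pi(R+\eta)^2. \]
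Finally let $e_\eta=\sup|f_\eta-f|$. The set $\{f_\eta>s+e_\eta\}$ is contained in $\{f>s\}$, and meets any given component of it when $\eta$ is small. So $n(s)\le\liminf_{\eta\to0}n_\eta(s+e_\eta)$, and Fatou's lemma concludes.
\end{proof}

Fix $\varepsilon>0$. For $0<r\le\varepsilon$ and $z\in\C$, let
\begin{itemize}
\item $N_z(K,r)$ be the number of components of $\{d_K>r\}$ which meet $D(z,\varepsilon)$,
\item $\nu_z(K,r)$ be the number of components of $\{d_K>r\}\cap D(z,3\varepsilon-r)$.
\end{itemize}
Clearly $N_z\le\nu_z$. Proposition \ref{p:coarea}, applied to $F=K\cup(\C\setminus D(z,3\varepsilon))$, gives
\begin{equation}\label{e:nu}
\int_0^1\nu_z(K,\sqrt s\,\varepsilon)\,ds\le27 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:det}]
An outer hole of radius $r\le\varepsilon$ contains a point $x$ with $d_K(x)<2\varepsilon$. Every $z\in D(x,\varepsilon)$ belongs to $Z(K,5\varepsilon)$, and the hole is counted by $N_z(K,r)$. Hence
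\begin{equation}\label{e:cover}
O(K,r)\le\frac1{\pi\varepsilon^2}\int_{Z(K,5\varepsilon)}N_z(K,r)\,dz .
\end{equation}
It remains to integrate in $r^2$ and to use \eqref{e:nu}.
\end{proof}

\section{Fixing the radius: the upper bound in Theorem \ref{t:main}}\label{s:upper}

In this section $0<\varepsilon\le1$, and we write $K=K_1$, $N_z=N_z(K,\varepsilon)$, $Z=Z(K,5\varepsilon)$ and $D_z=\Db(z,5\varepsilon)$. By \eqref{e:cover}, we have to prove that
\begin{equation}\label{e:goal}
\int_\C\E[N_z\,;z\in Z]\,dz\le C\varepsilon^{2/3}.
\end{equation}

\subsection{Idle intervals}
For an open interval $I=(a,1-b)\subset[0,1]$, let $K^I=B([0,1]\setminus I)$.

\begin{definition}
The interval $I$ is \emph{idle at $z$} if the sets $\{d_{K^I}>\varepsilon\}$ and $\{d_K>\varepsilon\}$ coincide in $D(z,4\varepsilon)$.
\end{definition}

Let $g=1-a-b$ be the length of $I$. We call $\lambda>0$ \emph{admissible} if $1-g/2\le\lambda^2\le1$. For such $\lambda$, consider the pair of paths
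\[ \Gamma_\lambda:=\Big((\lambda B_{s/\lambda^2})_{0\le s\le a},\ (\lambda B_{1-(b-s)/\lambda^2})_{0\le s\le b}\Big). \]
Its trace is $\lambda K^{I_\lambda}$, where $I_\lambda=(a/\lambda^2,1-b/\lambda^2)\subset I$. It consists of two Brownian paths of durations $a$ and $b$, whose increments are independent, separated by an independent Gaussian jump of variance $\lambda^2-a-b\in[g/2,g]$ in each coordinate. Only the law of the jump depends on $\lambda$. Therefore
\begin{equation}\label{e:dens}
\operatorname{Law}(\Gamma_\lambda)\le2\operatorname{Law}(\Gamma_1).
\end{equation}

\begin{lemma}\label{l:smooth}
Fix $I$. Let $(\mathcal A_z)$ be a measurable family of sets of pairs of paths, and $(E_z)$ a measurable family of events. Assume that, on $E_z$, the interval $I$ is idle at $z$ and $\Gamma_\lambda\in\mathcal A_{\lambda z}$ for every admissible $\lambda$. Then
\[ \int\E[N_z\,;E_z]\,dz\le\frac{216}{g}\int\Prob(\Gamma_1\in\mathcal A_z)\,dz . \]
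\end{lemma}

\begin{proof}
On $E_z$, choose a point of $D(z,\varepsilon)$ in each component counted by $N_z$. Since $K^I\subset K^{I_\lambda}\subset K$, these points lie in different components of $\{d_{K^{I_\lambda}}>\varepsilon\}\cap D(z,4\varepsilon)$. We multiply by $\lambda$. As $3/5\le\lambda\le1$, we have
\[ D(\lambda z,\lambda\varepsilon)\subset D(\lambda z,3\varepsilon-\lambda\varepsilon)\subset D(\lambda z,4\lambda\varepsilon), \]
so that $N_z\le\nu_{\lambda z}(\lambda K^{I_\lambda},\lambda\varepsilon)$. Using \eqref{e:dens} and the change of variable $z\mapsto\lambda z$, with $\lambda^{-2}\le2$, we get
\[ \int\E[N_z\,;E_z]\,dz\le4\int\E\big[\nu_z(K^I,\lambda\varepsilon)\,;\Gamma_1\in\mathcal A_z\big]\,dz . \]
On the right hand side, $\lambda$ appears only in the radius. We average over $\lambda^2\in[1-g/2,1]$ and apply \eqref{e:nu}.
\end{proof}

\subsection{Long idle intervals}
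Fix a multiple $m$ of $16$ such that $\kappa m/16\ge5$. Let $I$ be one of the intervals $(j/m,(j+1)/m)$, and let $E_z$ be the event that $z\in Z$ and that $B(I)$ misses $D_z$. On this event $I$ is idle at $z$. Moreover, one of the two paths of $\Gamma_\lambda$ meets the disc $\lambda D_z\subset D_{\lambda z}$ and does not surround it.

We can thus apply Lemma \ref{l:smooth}, where $\mathcal A_z$ requires that one of the two paths meets $D_z$ without surrounding it. By Lemma \ref{l:area}, these $m$ events contribute at most $Cm^2\varepsilon^{2/3}$ to \eqref{e:goal}.

It remains to treat the event
\[ V_z:=\{z\in Z,\text{ and $B$ visits $D_z$ in every subinterval of $[0,1]$ of length }2/m\}. \]
It is very unlikely, but we have no bound for $N_z$ on it yet.

\subsection{Short idle intervals}
An open interval of time $I$ is \emph{enclosed at size $s$} if there is a closed interval of time $J$, disjoint from $I$, such that $\operatorname{diam}B(J)\le s$ and $B(I)$ lies in a bounded component $U$ of $\C\setminus B(J)$. Subintervals of an enclosed interval are enclosed.

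If $s\le\varepsilon$, such an interval is idle at every point. Indeed, points of $U$ lie in the convex hull of $B(J)$, hence within $\varepsilon$ of $B(J)$, and a segment from a point outside $U$ to $B(I)$ meets $B(J)$. Note also that a disc $D_z$ which meets $B(I)$ must meet $B(J)$, since it is not contained in $U$.

We apply Lemma \ref{l:loop}(2) to disjoint blocks of time of length $4\ell$. It shows that, if $\ell\le\varepsilon^2/8$, a Brownian path of duration at least $1/4$ satisfies
\begin{equation}\label{e:encl}
\Prob(\text{no interval of length $\ell$ is enclosed at size }\varepsilon/2)\le C\exp(-c/\ell).
\end{equation}
Let $k_0$ be the least integer with $2^{-k_0}\le\varepsilon^2/32$. Let $k_*$ be the least $k\ge k_0$ such that some open dyadic interval of length $2^{-k}$ is enclosed at size $\varepsilon$ by the path $B|_{[0,1]}$. It is almost surely finite by \eqref{e:encl}. For each $k\ge k_0$ and each dyadic interval $I$ of length $2^{-k}$, we apply Lemma \ref{l:smooth} to
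\[ E_z=V_z\cap\{k_*=k,\ I\text{ is enclosed at size }\varepsilon\}. \]
One of the durations $a,b$ is at least $1/4$. We fix such a one, and call the corresponding path of the pair the \emph{long path}.

\medskip
\textit{The case $k=k_0$.} Let $\mathcal A_z$ require that the long path visits $D_z$ in every interval of length $2/m$ and does not surround $D_z$. Since $\lambda\le1$, the assumption of Lemma \ref{l:smooth} holds. The long path contains $m/16$ consecutive blocks of time of length $4/m$. In each block it hits $D_z$ during the first half, and then runs for time $2/m$ without surrounding $D_z$. Lemma \ref{l:loop}(3) and the strong Markov property give
\[ \Prob(\Gamma_1\in\mathcal A_z)\le C\varepsilon^{\kappa m/16}\,\Prob(K\cap D_z\ne\emptyset), \]
where $C$ depends on the fixed integer $m$. The integral over $z$ is at most $C\varepsilon^5$. There are $2^{k_0}$ intervals, so this case contributes at most $C4^{k_0}\varepsilon^5\le C\varepsilon$.

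\medskip
\textit{The case $k>k_0$.} On $E_z$, no interval of length $2^{2-k}$ is enclosed at size $\varepsilon$, since it would contain a dyadic interval of length $2^{1-k}$. As $1/2\le\lambda\le1$, the long path of $\Gamma_\lambda$ has no interval of length $2^{2-k}$ enclosed at size $\varepsilon/2$. Let $\mathcal A_z$ require this last property, and also that the trace of the pair meets $D_z$. The assumption of Lemma \ref{l:smooth} holds again. By \eqref{e:encl} and the Cauchy-Schwarz inequality,
\[ \int\Prob(\Gamma_1\in\mathcal A_z)\,dz\le C\exp(-c2^k)\,\big(\E\,|\{d_K\le5\}|^2\big)^{1/2}\le C\exp(-c2^k). \]
These cases contribute at most $C\sum_{k>k_0}4^k\exp(-c2^k)\le C\varepsilon$.

\medskip
This proves \eqref{e:goal}, hence $\E\,O(\varepsilon)\le C\varepsilon^{-4/3}$.

\section{Construction of outer holes: the lower bound in Theorem \ref{t:main}}\label{s:lower}

\subsection{Heads and tails}
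Consider a Brownian motion started at $0$, or at a uniform point of the unit circle, and stopped on $\partial D(0,R)$. Let $X$ be its position at its last visit to $\Db(0,1)$. We call \emph{head} the path before that time and \emph{tail} the path after it.

By the last exit decomposition, the head and the tail are independent given $X$, and the tail is a Brownian excursion across the annulus. By rotational invariance, the head multiplied by $X^{-1}$ is independent of the tail, and the law of the tail is the same for both starting rules. We put
\[ \pi_R:=\log2/\log R, \]
which is the probability of reaching $\partial D(0,R)$ before the unit circle from a point of modulus $2$.

\begin{definition}
Two tails issued from $X$ and $X'$ are \emph{$\delta$-open} if there is a path in $\{|x|\ge1\}$, from the unit circle to infinity, which avoids both tails and both discs $\Db(X,\delta)$ and $\Db(X',\delta)$.
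\end{definition}

\begin{lemma}\label{l:open}
There is $\delta\in(0,1)$ such that, for every $R\ge4$, two independent tails are $\delta$-open with probability at least $c\,\pi_R^{-2}R^{-2/3}$.
\end{lemma}

\begin{proof}
We start the paths uniformly on the unit circle. Let $\eta(\delta)$ be the probability that, for $R=2$, the head does not surround $\Db(X,\delta)$. We claim that $\eta(\delta)\to0$ as $\delta\to0$. Up to a time change, the logarithm of the modulus of this head is a linear Brownian motion run until its last zero before hitting $\log2$, and its argument is an independent Brownian motion with uniform starting point. By It\^o's excursion theory \cite[Chapter XII]{RY}, this law is invariant under time reversal. The head almost surely surrounds a disc centered at its starting point, so the same is true at $X$. This proves the claim.

For general $R$, consider the successive passages of the path from the unit circle to $\partial D(0,2)$. Each of them surrounds $\Db(0,1)$ with conditional probability at least $p$, and is then the last one with conditional probability $\pi_R$. The head contains all the passages but the last, together with the head of the last. Summing over their number, we get
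\begin{align*}
\Prob\big(\text{the head does not surround }\Db(0,1)\big)&\le\pi_R/p,\\
\Prob\big(\text{it surrounds neither $\Db(0,1)$ nor }\Db(X,\delta)\big)&\le\eta(\delta)\,\pi_R/p.
\end{align*}
These two events are invariant under rotations, hence independent of the tail. After it reaches $\partial D(0,2)$, a tail is a Brownian motion conditioned on an event of probability $\pi_R$. So, by \eqref{e:arm}, two tails fail to surround $\Db(0,1)$ with probability at most $C\pi_R^{-2}R^{-2/3}$.

Suppose that the union of the two full paths does not surround $\Db(0,1)$, and that the heads surround $\Db(X,\delta)$ and $\Db(X',\delta)$ respectively. A path from $\Db(0,1)$ to infinity in the complement of the union then avoids these two discs. Its part after its last visit to $\Db(0,1)$ shows that the tails are $\delta$-open. Theorem \ref{t:LSW} now gives
\[ cR^{-2/3}\le(\pi_R/p)^2\,\Prob(\text{the tails are $\delta$-open})+C\eta(\delta)R^{-2/3}, \]
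and we choose $\delta$ small enough.
\end{proof}

\subsection{Drawing a pocket}
Fix $A\ge1$, and put $\rho=\delta/20$ and $r_0=\rho/(2A)$. From now on the constants may depend on $A$.

\begin{proposition}\label{p:pocket}
Let $W,W'$ be independent Brownian motions started at $0$, and let $t\ge1$. There is an event $G$, of probability at least $ct^{-1/3}$, on which the following holds. Every compact set $K$ with
\[ W[0,1]\subset K\subset W[0,t]\cup W'[0,t] \]
has an outer hole $H\subset D(0,1)$ of radius $r_0$ and depth larger than $Ar_0$, which is at distance more than $r_0$ from $W[1,t]\cup W'[0,t]$.
\end{proposition}

\begin{proof}
Stop both paths on $\partial D(0,R)$, where $R\ge4$ will be chosen later. We condition on their tails and assume that these are $\delta$-open. Let $w$ be the initial point of a path to infinity as in the definition. Thus $|w|=1$, $|w-X|>\delta$ and $|w-X'|>\delta$.

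Let $P$ be the circle $\partial D(w/2,\rho)$ minus the open arc of length $r_0$ centered at $(1/2+\rho)w$. We define two model paths on $[0,2]$.
\begin{itemize}
\item During $[0,1]$, the first one goes at constant speed along the segment $[0,(1/2-\rho)w]$, runs back and forth over $P$, and returns to $0$ along the segment. The second one stays at $0$.
\item During $[1,2]$, they go linearly from $0$ to $3X$ and $3X'$ respectively.
\end{itemize}
After any rotation, these paths belong to a fixed compact subset of $C([0,2],\C)$. So a Brownian motion stays within $r_0/100$ of any one of them with probability at least $c$. It then reaches $\partial D(0,R)$ without returning to $\Db(0,1)$ with probability at least $\pi_R$.

Apply this to the first model multiplied by $X^{-1}$. On that event the last exit point is within $r_0/50$ of $1$, and the rotation which brings it to $1$ leaves the head within $r_0/20$ of the model. The same holds for the second model. Since the rotated heads are independent of the tails, we obtain that, with conditional probability at least $c\pi_R^2$, both heads last more than one unit of time and stay within $r_0/20$ of their models. By Lemma \ref{l:open}, the resulting event $G'$ has probability at least $cR^{-2/3}$.

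Assume that $G'$ holds. Let $K$ be a compact set which contains $W[0,1]$ and is contained in the union of the stopped paths. The segment $[w/2,w]$ is at distance at least $\delta/4=5\rho$ from the rays through $X$ and $X'$. Hence
\[ d_K(w/2)\ge\rho-r_0/20>Ar_0, \]
whereas $d_K\le r_0/2+r_0/20<r_0$ on $\partial D(w/2,\rho)$. The component $H$ of $\{d_K>r_0\}$ which contains $w/2$ is therefore a hole, contained in $D(w/2,\rho)$. It is at distance more than $r_0$ from the stopped path $W'$, and from the stopped path $W$ after time $1$.

Let us check that $H$ is outer. The segment $[w/2,w]$ is at distance at least $r_0/3$ from both models, so it avoids the heads, and it avoids the tails. Outside the open unit disc, the heads are contained in $D(X,\delta)\cup D(X',\delta)$. We can thus continue the segment from $w$ to infinity without meeting the stopped paths.

It remains to ensure that neither path is stopped before time $t$. By \eqref{e:arm} at radius $R/2$ and the strong Markov property, the probability that $G'$ holds and that one path reaches $\partial D(0,R)$ before time $t$ is at most $CR^{-2/3}\exp(-cR^2/t)$. We take $R=\Lambda\sqrt t$ with a large constant $\Lambda$, and remove this event from $G'$ to obtain $G$.
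\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}
Let $t=(r_0/\varepsilon)^2$, which is large. By scaling, it suffices to count the outer holes of $K_t$ of radius $r_0$ and depth larger than $Ar_0$.

Extend $B$ to a two-sided Brownian motion. For each even integer $i\in[t/3,2t/3]$, let $G_i$ be the event of Proposition \ref{p:pocket} for the paths $W_s=B_{i+s}-B_i$ and $W'_s=B_{i-s}-B_i$. On $G_i$ we obtain a hole $H_i\subset D(B_i,1)$ of the required kind. The set of times in $[0,t]$ at which $B$ is within $r_0$ of $H_i$ is nonempty and contained in $[i,i+1]$. These holes are therefore distinct. Their number $S=\sum_i\mathbf 1_{G_i}$ satisfies
\[ \E S\ge ct^{2/3}. \]

We now bound the second moment. On $G_i$, the set $K_t$ does not surround $\Db(B_i,1)$, so $\Prob(G_i)\le Ct^{-1/3}$ by Lemma \ref{l:time}. Let $i<j$ and $k=j-i$. For $h\in\{i,j\}$, let $E_h$ be the event that $B[h-k/2,h+k/2]$ does not surround $\Db(B_h,1)$, and let $M_h$ be the largest distance from $B_h$ to a point of this piece. The pairs $(E_i,M_i)$ and $(E_j,M_j)$ are independent.

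The closed disc centered at $B_i$ of radius $r=1+M_i+2M_j$ contains both pieces, and it is not surrounded on $G_i$. The two remaining parts of the path start in this disc and last at least $t/6$, and their increments are independent of those of the two pieces. Since
\[ r^{2/3}\le Ck^{1/3}\big(1+M_i/\sqrt k\big)\big(1+M_j/\sqrt k\big), \]
three applications of Lemma \ref{l:time} give
\[ \Prob(G_i\cap G_j)\le Ct^{-1/3}\,\E\big[r^{2/3}\,;E_i\cap E_j\big]\le Ct^{-1/3}k^{-1/3}. \]
Summing over $i$ and $j$, we get $\E S^2\le Ct^{4/3}$. The Paley-Zygmund inequality yields $\Prob(S\ge ct^{2/3})\ge c$. Since $t^{2/3}=r_0^{4/3}\varepsilon^{-4/3}$, this is the second assertion of Theorem \ref{t:main}. Taking $A=1$ gives the lower bound on $\E\,O(\varepsilon)$. \qed

\end{document}
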